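# A set-valued master equation for second-order mean field games without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averboukh and Mayorga proved that a closed multifunction satisfying their dynamic programming principle (DPP) consists of equilibrium values of a second-order mean field game. They left the infinitesimal form of the DPP open. We find it under their hypotheses and prove that it is necessary and sufficient for the DPP. When $D_pH$ is also locally Lipschitz in $p$, we prove a linear error bound for approximate solutions. We then show that the set of all equilibrium values is the unique solution of a set-valued master equation, in the class of compact multifunctions that are Lipschitz modulo finitely many Fourier modes. We assume no monotonicity, potential structure, short horizon or stability of equilibria.

## 1. Setting and known results

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, let $\mathcal P$ be the set of probability measures on $\mathbb T$, and let $P_t=e^{t\Delta}$. For a distribution $\zeta$, put
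$$\|\zeta\|_*=\sup\{\langle\zeta,e\rangle:\ e\in C^\infty,\ \|De\|_\infty\le1\}.$$
Then $W_1(\mu,\nu)=\|\mu-\nu\|_*$ and $\|\operatorname{div}j\|_*\le\|j\|_1$.

We always assume the hypotheses of [AM]:

* $L(x,v)$ is $\ell_L$-Lipschitz in $x$ and twice differentiable in $v$, with $D_{vv}L>0$. Also $L\ge c_1|v|^\gamma-c_2$ for some $c_1>0$, $\gamma>1$.
* $F$ and $G$ are Lipschitz on $\mathbb T\times(\mathcal P,W_1)$, with constants $\ell_F$ and $\ell_G$.
* $G(\cdot,\mu)$ is bounded in $C^{2+\alpha}$, uniformly in $\mu$, for some $\alpha\in(0,1)$.

Put $H(x,p)=\max_v(p\cdot v-L(x,v))$ and $b=D_pH$. Both are continuous, and $H$ is $\ell_L$-Lipschitz in $x$ [AM, Lemma 2.1]. Theorems 2 and 3 also use the following hypothesis, which holds, for example, if $D_{vv}L$ is continuous.

**(H+)** $b$ is Lipschitz in $p$ on bounded sets, uniformly in $x$.

An *equilibrium* on $[s,T]$ is a pair $u\in C^{1,2}([s,T]\times\mathbb T)$, $m\in C([s,T];\mathcal P)$ such that
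$$\partial_tm=\mathcal M(m_t,u_t),\qquad \partial_tu=\mathcal B(m_t,u_t),\qquad u_T=G(\cdot,m_T).\tag{1}$$
The first equation is understood in distributions, and
$$\mathcal M(\mu,\phi)=\Delta\mu-\operatorname{div}\big(b(\cdot,D\phi)\mu\big),\qquad
\mathcal B(\mu,\phi)=-\Delta\phi-H(\cdot,D\phi)-F(\cdot,\mu).$$

We identify a multifunction $[0,T]\times\mathcal P\rightrightarrows C(\mathbb T)$ with its graph
$$K\subset X:=[0,T]\times\mathcal P\times C(\mathbb T),$$
and write $K_t=\{(\mu,\phi):(t,\mu,\phi)\in K\}$. Let $V$ be the set of triples $(s,m_s,u_s)$ over all equilibria, with $V_T=\{(\mu,G(\cdot,\mu)):\mu\in\mathcal P\}$. A *value multifunction* is a set $K\subset V$ with $K_T=V_T$.

**The DPP of [AM].** A *step* from $(s,\mu,\phi)$ to $(r,\nu,\psi)$ is a bounded feedback $w$ whose flow $\partial_tm=\Delta m-\operatorname{div}(wm)$ joins $m_s=\mu$ to $m_r=\nu$, subject to three conditions:

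* $\phi$ is the value function at time $s$ of the control problem with running payoff $F(\cdot,m_t)-L$ and terminal payoff $\psi$ at time $r$.
* $w$ is optimal for this problem from $\mu$.
* $w,\phi,\psi$ obey certain fixed a priori bounds, which all equilibria satisfy [AM, Definition 6.4, Remarks 5.7 and 5.10].

The definition in [AM] uses relaxed controls. Taking barycentres gives the same notion [AM, §4.2.1 and Lemma 5.4].

A closed set $K$ with $K_T=V_T$ *satisfies the DPP* if, for all $(s,\mu,\phi)\in K$ and $r\in(s,T)$, there is a step to a point of $K$ at time $r$.

> **Theorem AM** [AM, Theorem 6.8]. If $K$ satisfies the DPP, then $K\subset V$.

It suffices to check steps shorter than a fixed length [AM, Corollary 6.10], but each step still requires solving a game exactly. The infinitesimal form of the DPP is described in [AM] as an ongoing project.

**Other previous work.**

* Averboukh obtained an infinitesimal condition for first-order games [A1], leaving the stochastic case open. For finite-state games he described $V$ as a backward attainable set [A2].
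* Iseri and Zhang [IZ] proved a DPP for set values.
* The single-valued master equation is globally well posed under structural assumptions such as monotonicity [CDLL]. Weak solutions are available for potential games [CD]. Without such structure, Lipschitz solutions exist uniquely up to a possible blow-up time [BLL].
* Local uniqueness and error estimates without monotonicity are known for *stable* equilibria, whose linearized system is nondegenerate [BC, BLS].

To my knowledge, the three theorems below are new.

## 2. Results

Distances between pairs $(\mu,\phi)$ are measured by $\|\cdot\|_*+\|\cdot\|_\infty$. For $\phi\in C^1$, define the Euler–Maruyama step
$$\mu^h=P_h\big[(\mathrm{id}+h\,b(\cdot,D\phi))_\#\mu\big].$$
The *set-valued master equation* for $K$ consists of two tangency conditions.

**(ME+)** At each $(t,\mu,\phi)\in K$ with $t<T$, we have $\phi\in C^2$ and
$$\liminf_{h\downarrow0}\frac1h\operatorname{dist}\Big(\big(\mu^h,\ \phi+h\mathcal B(\mu,\phi)\big),\,K_{t+h}\Big)=0.$$

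**(ME−)** At each $(t,\mu,\phi)\in K$ with $t>0$ and $\mu$ a strictly positive $C^1$ density, we have $\phi\in C^2$ and
$$\liminf_{h\downarrow0}\frac1h\operatorname{dist}\Big(\big(\mu-h\mathcal M(\mu,\phi),\ \phi-h\mathcal B(\mu,\phi)\big),\,K_{t-h}\Big)=0.$$

For the graph of a smooth function $U$, each condition formally reduces to the usual master equation $\partial_tU+\langle\mathcal M,\delta U/\delta\mu\rangle=\mathcal B$.

The forward condition also has a weak form. A *test function* $\Psi(t,\mu,\phi)$ is a $C^1$ function of $t$ and of finitely many Fourier coefficients of $\mu$ and $\phi$. Its derivatives $\Psi_\mu,\Psi_\phi$ are trigonometric polynomials. Set
$$\mathcal L\Psi=\Psi_t+\langle\mathcal M(\mu,\phi),\Psi_\mu\rangle+\langle\mathcal B(\mu,\phi),\Psi_\phi\rangle .$$
This is defined when $\phi\in C^1$. It is also defined when $\phi$ is Lipschitz and $\Psi$ does not depend on $\mu$.

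Call $K$ *$\ell$-tame* if it is closed and its functions $\phi$ are uniformly bounded and $\ell$-Lipschitz. Call it *tame* if this holds for some $\ell$. Tame sets are compact.

For $\varepsilon\ge0$, an *$\varepsilon$-subsolution* is a tame set $K$ with $K_T\subset V_T$ and the following property. Whenever a test function $\Psi$ attains its maximum over $K$ at a point $z$ with $t<T$, and $\mathcal L\Psi(z)$ is defined,
$$\mathcal L\Psi(z)\le\varepsilon\big(\|D\Psi_\mu(z)\|_\infty+\|\Psi_\phi(z)\|_1\big).\tag{2}$$

**Theorem 1 (infinitesimal DPP).** Let $K\subset X$ be closed, with $K_T=V_T$. The following are equivalent.

(a) $K$ satisfies the DPP.

(b) From every point of $K$ starts an equilibrium with $(t,m_t,u_t)\in K$ up to time $T$.

(c) $K$ is compact and satisfies (ME+).

(d) $K$ is a $0$-subsolution.

The set $V$ is the largest set with these properties.

Let $\mathcal P_R$ be the set of probability densities with values in $[1/R,R]$. Let $E_N$ be the space of real trigonometric polynomials with frequencies $0<|k|\le N$.

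**Theorem 2 (linear error bound).** Assume (H+). For all $\ell,R\ge1$ there are $N,C,\delta>0$ with the following property. Let $K$ be an $\ell$-tame $\varepsilon$-subsolution, let $(\mu,\phi)\in K_s$ and $\nu\in\mathcal P_R$, and suppose $\varepsilon+W_1(\mu,\nu)\le\delta$. Then there are $q\in E_N$ and $\psi$ such that
$$(\nu+q,\psi)\in V_s,\qquad \|q\|_\infty+\|\psi-\phi\|_\infty\le C\big(\varepsilon+W_1(\mu,\nu)\big).$$

The correction $q$ cannot be omitted (Section 7). This suggests the following replacement for Lipschitz continuity.

**Definition.** $K$ is *Lipschitz modulo finitely many modes* if for each $R\ge1$ there are $N,C,\delta>0$ with the following property. For all $t$, all $(\mu,\phi)\in K_t$, and all $\nu\in\mathcal P_R$ with $W_1(\mu,\nu)\le\delta$, there are $q\in E_N$ and $\psi$ such that
$$(\nu+q,\psi)\in K_t,\qquad\|q\|_\infty+\|\psi-\phi\|_\infty\le CW_1(\mu,\nu).\tag{3}$$

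The graph of a function that is uniformly Lipschitz in $\mu$ has this property with $q=0$.

**Theorem 3 (existence, comparison and uniqueness).** Assume (H+).

(i) $V$ is compact, is Lipschitz modulo finitely many modes, and satisfies (ME+) and (ME−).

(ii) Let $K$ be tame and Lipschitz modulo finitely many modes. If $K$ satisfies (ME−) and $K_T\supset V_T$, then $K\supset V$.

(iii) $V$ is the only set with $K_T=V_T$ that has the properties in (i).

## 3. Preliminaries

### Standard parabolic facts

We use the heat estimates
$$\|P_tg\|_{C^{\gamma'}}\le Ct^{-(\gamma'-\gamma)/2}\|g\|_{C^\gamma},\qquad0\le\gamma\le\gamma',\quad 0<t\le T,\tag{4}$$
where $C^0$ may be replaced by $L^\infty$. See [LSU] for the general theory behind the next facts.

**(P1) Bellman equation.** For $m\in C([s,T];\mathcal P)$, the problem $\partial_tu=\mathcal B(m_t,u_t)$, $u_T=G(\cdot,m_T)$ has a unique classical solution $U[m]$, and
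$$|DU[m]|\le\ell_0:=\ell_G+T(\ell_F+\ell_L).$$
One truncates $H$, solves Duhamel's equation by contraction, and removes the truncation by applying the maximum principle to $u(t,x+y)-u(t,x)$.

Any continuous distributional solution with bounded gradient is classical. Indeed, Duhamel's formula and (4) bound $u_t$ first in $C^{3/2}$ and then in $C^{2+\min(\alpha,1/4)}$. For $U[m]$ these bounds are independent of $s$ and $m$.

**(P2) Differences.** Let $v\in C([s,T];C^1)$ satisfy $|\partial_tv+\Delta v|\le c|Dv|+a(t)$ in distributions, with $0\le a\in L^\infty$. The maximum principle, followed by multiplication by $v$, gives
$$\|v_t\|_\infty^2+\int_t^T\|Dv_\tau\|_2^2\,d\tau\le C(c,T)\Big(\|v_T\|_\infty+\int_t^Ta\Big)^2.$$

**(P3) Fokker–Planck equation.** For a continuous drift $\beta$ with $|\beta|\le c$, the equation $\partial_tm=\Delta m-\operatorname{div}(\beta m)$ has a unique solution in $C([s,T];\mathcal P)$ from each initial measure. It is the law of $dY=\beta\,dt+\sqrt2\,dW$.

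By Aronson's Gaussian bounds [Ar], $\|m_t\|_\infty\le C(c,T,d)\|m_s\|_\infty$. Moreover, for $s'>s$, the density is bounded above and below by positive constants on $[s',T]$.

If $\beta_t$ is bounded in $C^{1/2}$, then Duhamel's formula and (4) bound $m_t$, away from time $s$, first in $C^{1/2}$ and then in $C^{5/4}$. Hence $m\in C([s',T];C^1)$.

### The system as a differential equation

Embed $X$ in the Hilbert space $\mathbb H=\mathbb R\times H^{-d-4}\times H^{-d-4}$, with norm $|\cdot|$. The vector field
$$\mathcal F(t,\mu,\phi)=\big(1,\mathcal M(\mu,\phi),\mathcal B(\mu,\phi)\big)$$
is continuous from $[0,T]\times\mathcal P\times C^1$ to $\mathbb H$.

The set $X_M=\{z\in X:\|\phi\|_{C^{3/2}}\le M\}$ is compact in $[0,T]\times\mathcal P\times C^1$. On $X_M$, this topology therefore agrees with those of $X$ and $\mathbb H$, and $\mathcal F$ is bounded and uniformly continuous.

The set
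$$Z=\{(0,\zeta,g):\|\zeta\|_*\le1,\ \|g\|_\infty\le1\}$$
is convex, symmetric and compact in $\mathbb H$. For a test function, $\max_{\xi\in Z}\Psi'(z)\xi=\|D\Psi_\mu\|_\infty+\|\Psi_\phi\|_1$. Thus, when $\phi\in C^1$, inequality (2) says that
$$\Psi'(z)\big(\mathcal F(z)+\varepsilon\xi\big)\le0\quad\text{for some }\xi\in Z.\tag{5}$$

Let $\varepsilon(\cdot)\geq 0$ be bounded and measurable. A *trajectory with defect $\varepsilon(\cdot)$* is a curve $z(t)=(t,m_t,u_t)$, $t\in[s,T]$, that lies in some $X_M$, is Lipschitz in $\mathbb H$, and satisfies
$$\dot z(t)\in\mathcal F(z(t))+\varepsilon(t)Z\quad\text{a.e.},\qquad u_T=G(\cdot,m_T).$$

By (P1), trajectories with zero defect are exactly the equilibria. They all lie in a single $X_M$, so they are equi-Lipschitz in $\mathbb H$. By Arzelà–Ascoli and the continuity of $\mathcal F$, the set $V$ is closed. Hence $V$ is $\ell_0$-tame.

## 4. Proof of Theorem 1

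On a general tame set, $\mathcal F$ need not be continuous or even defined, because uniform convergence does not control gradients. We first show that (2) forces the missing regularity.

**Lemma 4.** Every $\varepsilon$-subsolution $K$ lies in some $X_M$.

*Proof.* Let $K$ be $\ell$-tame, and put $c=\max_{|p|\le\ell}|H|+\max|F|+\varepsilon$. Fix $(s,\mu_0,\phi_0)\in K$ and a trigonometric polynomial $\eta$. Then $\eta_t=e^{(t-s)\Delta}\eta$ is defined for every real $t$. For $\kappa>0$, consider the test function
$$\Psi(t,\phi)=\int\phi\,\eta_t\,dx-c\int_t^T\|\eta_\tau\|_1\,d\tau+\kappa t.$$
It does not depend on $\mu$. The Laplacian terms in $\mathcal L\Psi$ cancel, so on $K$
$$\mathcal L\Psi=-\int\big(H(x,D\phi)+F(x,\mu)\big)\eta_t\,dx+c\|\eta_t\|_1+\kappa>\varepsilon\|\eta_t\|_1.$$
By (2), the maximum of $\Psi$ over $K$ is attained at time $T$. Letting $\kappa\to0$ gives
$$\int\phi_0\,\eta\le\sup_{\mu\in\mathcal P}\int G(\cdot,\mu)\,\eta_T+c\int_s^T\|\eta_\tau\|_1\,d\tau.\tag{6}$$

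Let $k_n$ be the Fejér kernel. Given $x,y,i$, choose $\eta$ so that, for all $g$,
$$\int g\,\eta=\partial_i(k_n*g)(x)-\partial_i(k_n*g)(y).$$
For $\tau\ge s$ we then have
$$\Big|\int g\,\eta_\tau\Big|\le C|x-y|^{1/2}\|P_{\tau-s}g\|_{C^{3/2}}.$$
So the first term on the right of (6) is at most $C|x-y|^{1/2}$. By (4) and duality,
$$\|\eta_\tau\|_1\le C|x-y|^{1/2}(\tau-s)^{-3/4},$$
which is integrable in $\tau$. Thus (6) bounds $k_n*\phi_0$ in $C^{3/2}$, uniformly in $n$ and in the point of $K$. Let $n\to\infty$. ∎

**Proposition 5.** From every point of an $\varepsilon$-subsolution $K$ starts a trajectory with constant defect $\varepsilon$ that stays in $K$.

*Proof.* We use the extremal shift method of Krasovskii and Subbotin [KS], also called proximal aiming [CLSW]. By Lemma 4, $\mathcal F$ is continuous on the compact set $K\subset\mathbb H$.

Let $y\in\mathbb H$, and let $z\in K$ be a nearest point to $y$. Suppose that the time coordinate of $z$ is less than $T$. We claim that
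$$\langle y-z,\ \mathcal F(z)+\varepsilon\xi\rangle_{\mathbb H}\le0\quad\text{for some }\xi\in Z.\tag{7}$$

Let $\Pi_n$ be the orthogonal projection onto the time coordinate and the modes $|k|\le n$. The test functions
$$\Psi_n(z')=-|\Pi_n(z'-y)|^2-|\Pi_n(z'-z)|^2$$
converge uniformly on $K$ to a function whose only maximum point is $z$. Hence their maximum points $z^n$ tend to $z$. For large $n$, (5) gives $\xi^n\in Z$ with
$$\langle\Pi_n(y+z-2z^n),\ \mathcal F(z^n)+\varepsilon\xi^n\rangle_{\mathbb H}\le0.$$
Passing to a subsequence along which $\xi^n$ converges proves (7).

Now let $y_0\in K$ have time coordinate $s<T$. Let $Q$ bound $|\mathcal F(z)+\varepsilon\xi|$ on $K\times Z$, and fix $h>0$. Given $y_i$, choose a nearest point $z_i\in K$ and $\xi_i$ as in (7), and set
$$y_{i+1}=y_i+h\big(\mathcal F(z_i)+\varepsilon\xi_i\big).$$
By (7),
$$\operatorname{dist}_{\mathbb H}(y_{i+1},K)^2\le|y_{i+1}-z_i|^2\le\operatorname{dist}_{\mathbb H}(y_i,K)^2+Q^2h^2.$$
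Thus $|y_i-z_i|\le Q\sqrt{Th}$ while $ih\le T$. The time coordinate of $y_i$ is $s+ih$, so the construction continues as long as $s+ih+Q\sqrt{Th}<T$.

The polygonal interpolants are $Q$-Lipschitz and lie within $O(\sqrt h)$ of the compact set $K$. Along a sequence $h\to0$, they converge locally uniformly on $[s,T)$ to a Lipschitz curve $z(\cdot)$ in $K$. This curve extends to time $T$. Since $\mathcal F$ is continuous and $Z$ is closed and convex,
$$z(t')-z(t)-\int_t^{t'}\mathcal F(z(\tau))\,d\tau\in\varepsilon(t'-t)Z\qquad(t<t').$$
This gives the differential inclusion. The terminal condition holds because $K_T\subset V_T$. ∎

*Proof of Theorem 1.*

**(d)⇒(b).** This is Proposition 5 with $\varepsilon=0$.

**(b)⇒(c).** $K$ is a closed subset of $V$, so it is compact. Take an equilibrium in $K$ starting at $(t,\mu,\phi)$. Since $u\in C^{1,2}$, we have $u_{t+h}=\phi+h\mathcal B(\mu,\phi)+o(h)$ uniformly.

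Let $Y$ be the diffusion with the continuous drift $\beta=b(\cdot,Du)$ and law $m$. The variable $Y_t+h\beta(t,Y_t)+\sqrt2(W_{t+h}-W_t)$ has law $\mu^h$. Hence
$$W_1(m_{t+h},\mu^h)\le\mathbb E\int_t^{t+h}|\beta(\tau,Y_\tau)-\beta(t,Y_t)|\,d\tau=o(h).$$
This proves (ME+).

**(c)⇒(d).** We first prove that $K$ is tame. Fix $y\in\mathbb R^d$ and $\kappa>0$. Over $(t,\mu,\phi)\in K$ and $x\in\mathbb T$, maximize
$$\phi(x+y)-\phi(x)-\big((\ell_L+\ell_F)|y|+\kappa\big)(T-t).$$
Suppose a maximum point has $t<T$. There $D\phi(x+y)=D\phi(x)$ and $\Delta\phi(x+y)\le\Delta\phi(x)$, so
$$\mathcal B(\mu,\phi)(x+y)-\mathcal B(\mu,\phi)(x)\ge-(\ell_L+\ell_F)|y|.$$
Along a sequence $h\downarrow0$, (ME+) then gives points of $K$ at which the expression is larger by at least $\kappa h+o(h)$. This is impossible. The maximum is therefore attained at $t=T$, and it is at most $\ell_G|y|$. Letting $\kappa\to0$ shows that $K$ is $\ell_0$-tame.

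For a trigonometric polynomial $e$,
$$\langle\mu^h,e\rangle=\int(P_he)\big(x+h\,b(x,D\phi)\big)\,d\mu=\langle\mu+h\mathcal M(\mu,\phi),e\rangle+O(h^2).$$
So at any $z\in K$ with $t<T$, (ME+) gives $h_n\downarrow0$ and $z_n\in K$ such that
$$\Psi(z_n)=\Psi(z)+h_n\mathcal L\Psi(z)+o(h_n)\tag{8}$$
for every test function $\Psi$. At a maximum point this forces $\mathcal L\Psi(z)\le0$.

The two remaining implications use the verification theorem [AM, Lemma 4.12]. For a flow $m$ with bounded drift and a terminal payoff in some $C^{2+\alpha'}$, it says that the value function is the classical solution $u$ of the Bellman equation. It also says that a feedback is optimal exactly when it equals $b(\cdot,Du)$ almost everywhere along its own flow.

**(b)⇒(a).** By verification, the restriction of an equilibrium to $[s,r]$ is a step.

**(a)⇒(d).** By Theorem AM, $K\subset V$, so $K$ is tame. Take a step from $z=(s,\mu,\phi)\in K$ to $z_r=(r,\nu,\psi)\in K$. By (P1), $\psi$ belongs to some $C^{2+\alpha'}$. By verification, the step solves the two differential equations in (1) on $[s,r]$.

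Continue it by an equilibrium starting at $z_r$. This gives an equilibrium through $z$ and $z_r$. All equilibria are equi-Lipschitz curves in a set on which $\mathcal F$ is uniformly continuous. Therefore
$$z_r=z+(r-s)\mathcal F(z)+o(r-s)\quad\text{in }\mathbb H\text{ as }r\downarrow s.$$
So (8) holds again, and (d) follows.

Finally, $V$ is closed and satisfies (b), and every set satisfying (b) lies in $V$. ∎

## 5. Proof of Theorem 2

The forward–backward system with a prescribed initial measure need not be stable. We change the boundary conditions so that it becomes a contraction: each Fourier mode of the correction to $m$ is prescribed at its own time. Only finitely many modes are prescribed after the initial time.

This combines the splitting of modes used for inertial manifolds [FST] with a time weight of Carleman type. Carleman estimates were introduced into mean field games in [KA], to prove uniqueness and stability from additional data. Here the weight is used to construct solutions.

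For a distribution with mean zero, put
$$\|\zeta\|_{-1}^2=\sum_{k\ne0}\lambda_k^{-1}|\hat\zeta_k|^2,\qquad\lambda_k=4\pi^2|k|^2,$$
and let $\dot H^{-1}$ be the corresponding Hilbert space. Then $\|\zeta\|_*\le\|\zeta\|_{-1}$. For $A\ge1$, define
$$\Lambda(t)=2Ae^{A(T-t)},\qquad\omega(t)=\exp\Big(2\int_0^t\Lambda\Big),\qquad\|g\|_\omega^2=\int_s^T\omega(t)\|g_t\|_2^2\,dt.$$
Choose $N=N(A,T)$ with $4\pi^2N^2\ge\Lambda(0)$.

**Lemma 6.** For each $s<T$ there is a linear map $S$ on $L^2([s,T]\times\mathbb T;\mathbb R^d)$ such that $\rho=Sj$ belongs to $L^2\cap C([s,T];\dot H^{-1})$ and satisfies
$$\partial_t\rho-\Delta\rho+\operatorname{div}j=0,\qquad\rho_s\in E_N,$$
$$\|\rho\|_\omega^2+\sup_t\omega(t)\|\rho_t\|_{-1}^2\le84A^{-1/2}\|j\|_\omega^2.\tag{9}$$

*Proof.* Fix $k\ne0$ and write $\lambda=\lambda_k$. The function $a(t)=\lambda-\Lambda(t)$ is strictly increasing. Let $\tau\in[s,T]$ be the point for which $a<0$ on $(s,\tau)$ and $a>0$ on $(\tau,T)$. Define $\hat\rho_k$ by
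$$\hat\rho_k'+\lambda\hat\rho_k=-2\pi i\,k\cdot\hat j_k,\qquad\hat\rho_k(\tau)=0.$$
Since $\tau$ depends only on $|k|$, the resulting $\rho$ is real. If $|k|>N$ then $\tau=s$, so $\rho_s\in E_N$.

Put $w=\omega^{1/2}\hat\rho_k$ and $\gamma_k^2=\int_s^T\omega|\hat j_k|^2$. With norms taken in $L^2(s,T)$,
$$w'+aw=f,\qquad\|f\|\le\sqrt\lambda\,\gamma_k.$$
Multiply by $\bar w$, take real parts, and integrate from $\tau$ in each direction. The sign of $a$ is favourable on both sides, so
$$\sup|w|^2\le2\|f\|\|w\|,\qquad\int_s^T|a||w|^2\le\|f\|\|w\|.\tag{10}$$

Consider the interval $I=\{t:|a(t)|<\sqrt{A\lambda}\}$. On $I$ we have $\Lambda\ge\lambda/2$. For $\lambda\ge4A$ this follows from $\sqrt{A\lambda}\le\lambda/2$, and for $\lambda<4A$ it follows from $\Lambda\ge2A$. Hence $a'=A\Lambda\ge A\lambda/2$ on $I$, and so $|I|\le4/\sqrt{A\lambda}$.

Splitting the integral over $I$ and its complement, and using (10), we get
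$$\|w\|^2\le|I|\sup|w|^2+\frac1{\sqrt{A\lambda}}\int_s^T|a||w|^2\le\frac9{\sqrt{A\lambda}}\|f\|\|w\|.$$
Consequently
$$\|w\|^2\le81A^{-1}\gamma_k^2,\qquad\lambda^{-1}\sup|w|^2\le\frac{18}{\sqrt{A\lambda}}\gamma_k^2\le3A^{-1/2}\gamma_k^2.$$
Summing over $k$ gives (9). It also shows that the Fourier series converges in $\dot H^{-1}$ uniformly in time. ∎

**Proposition 7 (shadowing).** Assume (H+). For $\ell\ge\ell_0$ and $R\ge1$ there are $N,C,\delta>0$ with the following property. Let $(t,m_t,u_t)$ be a trajectory on $[s,T]$ with defect $\varepsilon(\cdot)$ and $|Du|\le\ell$. Let $\nu\in\mathcal P_R$, and suppose
$$\eta:=W_1(m_s,\nu)+\int_s^T\varepsilon(t)\,dt\le\delta.$$
Then there is an equilibrium $(\tilde u,\tilde m)$ on $[s,T]$ with $\tilde m_s=\nu+q$, $q\in E_N$, and
$$\|q\|_\infty+\sup_t\big(W_1(\tilde m_t,m_t)+\|\tilde u_t-u_t\|_\infty\big)\le C\eta.$$

*Proof.* If $s=T$, take $q=0$. Let $s<T$, and put $c=\max_{|p|\le\ell}|b|$. By (P3), there is $R'$ such that every Fokker–Planck flow with drift bounded by $c$ and initial density at most $2R$ stays below $R'$.

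**Step 1: a bounded reference flow.** Let $n$ be the flow from $\nu$ with drift $\beta=b(\cdot,Du)$. We claim that
$$\sup_tW_1(m_t,n_t)+\|u-U[n]\|_\infty+\|Du-DU[n]\|_{L^2}\le C\eta.\tag{11}$$

Fix $t$, a smooth $e$ with $\|De\|_\infty\le1$, and a smooth drift $\beta'$ with $\|\beta'-\beta\|_\infty\le\kappa\le1$. Solve
$$\partial_\tau g+\Delta g+\beta'\cdot Dg=0\ \text{ on }[s,t],\qquad g_t=e.$$
Duhamel's formula, (4) and the singular Gronwall inequality give $\|Dg\|_\infty\le C(c,T,d)$. Testing the equations for $m$ and $n$ against $g$ yields
$$\langle m_t-n_t,e\rangle\le CW_1(m_s,\nu)+C\int_s^t\big(\varepsilon(\tau)+2\kappa\big)\,d\tau.$$
Letting $\kappa\to0$ bounds the first term of (11). The other two terms are bounded by (P2), applied to $u-U[n]$ with $a(t)=\varepsilon(t)+\ell_FW_1(m_t,n_t)$.

**Step 2: a weighted Bellman estimate.** For $m^1,m^2\in C([s,T];\mathcal P)$, put $v=U[m^1]-U[m^2]$ and $\sigma(t)=W_1(m^1_t,m^2_t)^2$. By (P2),
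$$\int_t^T\|Dv\|_2^2\le C\Big(\sigma(T)+\int_t^T\sigma\Big).$$
We have $\omega'\ge0$, and for integrable $g$,
$$\int_s^T\omega g=\omega(s)\int_s^Tg+\int_s^T\omega'(t)\Big(\int_t^Tg\Big)dt.$$
It follows that
$$\|Dv\|_\omega^2\le C\Big(\omega(T)\sigma(T)+\int_s^T\omega\sigma\Big)\le C\sup_t\omega(t)\sigma(t),\tag{12}$$
with $C$ **independent of $A$**.

**Step 3: contraction.** Let $\chi(r)=\min(\max(r,0),R')$. Let $\Pi$ be the metric projection of the affine Hilbert space $1+\dot H^{-1}$ onto its closed convex subset of probability measures. Both maps are 1-Lipschitz.

The flow $n$ is bounded and weakly continuous, so it is continuous in $1+\dot H^{-1}$. Hence, for $j\in L^2$, the curve $t\mapsto\Pi(n_t+(Sj)_t)$ belongs to $C([s,T];\mathcal P)$. Define
$$\Gamma(j)=b\big(\cdot,DU[\Pi(n+Sj)]\big)\,\chi(n+Sj)-\beta n.$$
Put $\rho=S(j^1-j^2)$. By (H+), (12) and (9),
$$\|\Gamma(j^1)-\Gamma(j^2)\|_\omega^2\le C\Big(\|\rho\|_\omega^2+\sup_t\omega(t)\|\rho_t\|_{-1}^2\Big)\le84\,CA^{-1/2}\|j^1-j^2\|_\omega^2,$$
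where $C$ is independent of $A$ and $s$.

Fix $A$ so large that $\Gamma$ has Lipschitz constant at most $1/2$. This fixes $N$, and later constants may depend on $A$. Let $j$ be the fixed point of $\Gamma$. Since
$$\Gamma(0)=\big(b(\cdot,DU[n])-b(\cdot,Du)\big)n,$$
estimate (11) gives $\|j\|_\omega\le2\|\Gamma(0)\|_\omega\le C\eta$.

Put $\tilde m=n+Sj$ and $q=(Sj)_s\in E_N$. By (9) and the equivalence of norms on $E_N$,
$$\|q\|_\infty+\sup_t\|\tilde m_t-n_t\|_{-1}\le C\eta.\tag{13}$$

**Step 4: the truncations are inactive.** Choose $\delta$ so small that (13) forces $\|q\|_\infty\le1/R$. Then $\nu+q$ is a probability density bounded by $2R$. With $\tilde\beta=b(\cdot,DU[\Pi\tilde m])$, the fixed-point equation gives
$$\partial_t\tilde m-\Delta\tilde m+\operatorname{div}\big(\tilde\beta\chi(\tilde m)\big)=0,\qquad\tilde m_s=\nu+q.$$

Let $m^*$ be the Fokker–Planck flow from $\nu+q$ with drift $\tilde\beta$. Since $0\le m^*\le R'$, it solves the same truncated equation. The difference $\zeta=\tilde m-m^*$ therefore satisfies
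$$\zeta_s=0,\qquad\partial_t\zeta-\Delta\zeta=\operatorname{div}j',\qquad|j'|\le c|\zeta|.$$
Solving mode by mode gives $\|\zeta_t\|_2^2\le\frac{c^2}2\int_s^t\|\zeta_\tau\|_2^2\,d\tau$. By Gronwall's lemma, $\zeta=0$.

Thus $\Pi\tilde m=\chi(\tilde m)=\tilde m$. With $\tilde u=U[\tilde m]$, the pair $(\tilde u,\tilde m)$ is an equilibrium. The claimed estimate follows from (11), (13) and (P2). ∎

*Proof of Theorem 2.* We may assume $\ell\ge\ell_0$. Proposition 5 gives a trajectory in $K$ from $(s,\mu,\phi)$ with defect $\varepsilon$. Apply Proposition 7, noting that $\eta\le W_1(\mu,\nu)+T\varepsilon$, and take $\psi=\tilde u_s$. ∎

## 6. Proof of Theorem 3

### Part (i)

By Theorem 1, $V$ is a compact $0$-subsolution and satisfies (ME+). Theorem 2 with $K=V$ and $\varepsilon=0$ gives (3).

To prove (ME−), let $(t,\mu,\phi)\in V$, where $t>0$ and $\mu$ is a strictly positive $C^1$ density. Then $\mathcal M(\mu,\phi)=\operatorname{div}J$ for the continuous field $J=D\mu-b(\cdot,D\phi)\mu$. Given $\kappa>0$, choose smooth $J'$ and $g$ with
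$$\|J'-J\|_\infty\le\kappa,\qquad\|g-\mathcal B(\mu,\phi)\|_\infty\le\kappa.$$
Take an equilibrium starting at $(t,\mu,\phi)$; if $t=T$, this is just the point itself. Extend it to $[t-h,t]$ by
$$m_\tau=\mu-(t-\tau)\operatorname{div}J',\qquad u_\tau=\phi-(t-\tau)g.$$

For small $h$ we have $|Du|\le\ell_0+1$, and $m_\tau\in\mathcal P_R$ on $[t-h,t]$ with $R$ depending only on $\mu$. Moreover $(m_\tau,u_\tau)\to(\mu,\phi)$ in $C^1\times C^2$ as $\tau\uparrow t$. So for small $h$ the extended curve is a trajectory with defect $2\kappa\mathbf 1_{[t-h,t]}$.

Proposition 7, with $\nu=m_{t-h}$, gives a point of $V_{t-h}$ within $C\kappa h$ of $(m_{t-h},u_{t-h})$. That pair is within $2\kappa h$ of $(\mu-h\mathcal M,\phi-h\mathcal B)$. Since $C$ does not depend on $\kappa$, (ME−) follows.

### Part (ii)

Let $(\bar u,\bar m)$ be an equilibrium on $[s,T]$, and fix $s'\in(s,T)$. Since $K$ is closed, it suffices to prove that $(\bar m_{s'},\bar u_{s'})\in K_{s'}$.

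**Step 1: regularity of the equilibrium.** Compare $b$ with a difference quotient of $H$ in $p$, with step $r\le1$. For bounded $p$, (H+) gives
$$|b(x,p)-b(y,p)|\le Cr+2\ell_L|x-y|/r.$$
Thus $b$ is $\frac12$-Hölder in $x$, and so is the drift $b(\cdot,D\bar u)$. By (P3), $\bar m\in C([s',T];C^1)$, and $2/R\le\bar m\le R/2$ on $[s',T]$ for some $R\ge2$.

In particular, the flux $D\bar m-b(\cdot,D\bar u)\bar m$ is continuous. Hence, for $t\in(s',T]$,
$$\big\|\bar m_{t-h}-\bar m_t+h\mathcal M(\bar m_t,\bar u_t)\big\|_*+\big\|\bar u_{t-h}-\bar u_t+h\mathcal B(\bar m_t,\bar u_t)\big\|_\infty=o(h).\tag{14}$$

**Step 2: a distance with matched high modes.** Let $N$ be given by property (3) of $K$ for this $R$. For $t\in[s',T]$, define
$$\Theta(t)=\min\big\{\|q\|_2^2+\|\phi-\bar u_t\|_2^2:\ q\in E_N,\ (\bar m_t+q,\phi)\in K_t\big\},$$
with $\min\emptyset=+\infty$.

The admissible triples $(t,q,\phi)$ form a compact set, because $K$ is compact, $\|q\|_1\le2$, and $E_N$ is finite-dimensional. So finite minima are attained and $\Theta$ is lower semicontinuous. Also $\Theta(T)=0$.

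Choose $\delta_0>0$ so that $q\in E_N$ and $\|q\|_2^2\le\delta_0$ imply $\|q\|_\infty\le1/R$. We claim that there is a constant $C_1\geq0$ such that
$$\liminf_{h\downarrow0}\frac{\Theta(t-h)-\Theta(t)}h\le C_1\Theta(t)\qquad\text{whenever }t>s'\text{ and }\Theta(t)\le\delta_0.\tag{15}$$

**Step 3: proof of (15).** Let $(q,\phi)$ attain $\Theta(t)$, and put
$$\mu=\bar m_t+q,\qquad v=\phi-\bar u_t,\qquad \vartheta=\|q\|_2+\|Dv\|_2.$$
The measure $\mu$ is a strictly positive $C^1$ density. By (ME−), $\phi\in C^2$, and along a sequence $h\downarrow0$ there are $(\mu_h,\phi_h)\in K_{t-h}$ with
$$\|\mu_h-\mu+h\mathcal M(\mu,\phi)\|_*+\|\phi_h-\phi+h\mathcal B(\mu,\phi)\|_\infty=o(h).\tag{16}$$

Using (H+), tameness, and $\|Dq\|_2\le2\pi N\|q\|_2$, we obtain
$$\begin{aligned}
\|\mathcal M(\mu,\phi)-\mathcal M(\bar m_t,\bar u_t)\|_*&\le\big\|Dq-b(\cdot,D\phi)q-\big(b(\cdot,D\phi)-b(\cdot,D\bar u_t)\big)\bar m_t\big\|_1\le C\vartheta,\\
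\|\mathcal B(\mu,\phi)-\mathcal B(\bar m_t,\bar u_t)+\Delta v\|_2&\le C\vartheta.
\end{aligned}\tag{17}$$
Here and below, $C$ is independent of $t,q,\phi$.

Put $\nu_h=\bar m_{t-h}+q$, which lies in $\mathcal P_R$. By (14), (16) and (17),
$$W_1(\mu_h,\nu_h)\le Ch\vartheta+o(h).$$
For small $h$, property (3) gives $q_h\in E_N$ and $\psi_h$ with
$$(\bar m_{t-h}+q+q_h,\ \psi_h)\in K_{t-h},\qquad\|q_h\|_\infty+\|\psi_h-\phi_h\|_\infty\le Ch\vartheta+o(h).$$
Using (14), (16) and (17) again,
$$\psi_h-\bar u_{t-h}=v+h\Delta v+r_h,\qquad\|r_h\|_2\le Ch\vartheta+o(h).$$
Therefore
$$\begin{aligned}
\Theta(t-h)&\le\|q+q_h\|_2^2+\|v+h\Delta v+r_h\|_2^2\\
&\le\Theta(t)-2h\|Dv\|_2^2+Ch\vartheta\sqrt{\Theta(t)}+o(h).
\end{aligned}$$
Since $\vartheta\le\sqrt{\Theta(t)}+\|Dv\|_2$, Young's inequality gives (15).

**Step 4: conclusion.** Let $\kappa>0$ satisfy $\kappa e^{(C_1+1)T}\le\delta_0$. The set
$$\big\{t\in[s',T]:\ \Theta(t)\le\kappa e^{(C_1+1)(T-t)}\big\}$$
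is closed and contains $T$. If its least element were greater than $s'$, then (15) would produce a smaller element. So the set contains $s'$. Letting $\kappa\to0$ gives $\Theta(s')=0$, that is, $(\bar m_{s'},\bar u_{s'})\in K_{s'}$.

### Part (iii)

Let $K$ have the properties in (i), with $K_T=V_T$. By Theorem 1, $K$ is tame and $K\subset V$. By (ii), $K\supset V$. ∎

## 7. Sharpness

Both examples have $d=1$, $L=v^2/2$ and $F=0$.

**The correction $q$ is necessary, even when $\varepsilon=0$.** We use the explicit family of [AM, §3]:
$$G(x,\mu)=2\log\Big(1+f\Big(2\int\cos2\pi y\,d\mu\Big)\cos2\pi x\Big),$$
where $f$ is Lipschitz with values in a compact subinterval of $(-1,1)$. Put $a=e^{-4\pi^2T}$. By [AM, Lemma 3.1 and Remark 6.11], the equilibrium values at $(0,\mu)$ are exactly the functions $2\log(1+\theta a\cos2\pi x)$ for which
$$\theta=f\Big(\int k_\theta\,d\mu\Big),\qquad k_\theta(y)=\frac{2a\cos2\pi y+\theta(1+a^4\cos4\pi y)}{1+\theta a\cos2\pi y}.$$
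We have
$$\partial_\theta k_\theta=\frac{(1-a^2)(1-a^2\cos4\pi y)}{(1+\theta a\cos2\pi y)^2}>0.$$
Since $k_0=2a\cos2\pi y$, there is $\theta_0\in(0,1)$ such that $\int k_\theta\cos2\pi y\,dy>0$ for $|\theta|\le\theta_0$.

Let $f$ be the inverse of $\theta\mapsto\int k_\theta\,dy$ on $[-\theta_0,\theta_0]$, extended by constants. For Lebesgue measure, every $\theta\in[-\theta_0,\theta_0]$ is a solution. For the density $1+\kappa\cos2\pi y$ with $0<\kappa<1$, we have $f(\int k_\theta\,d\mu)>\theta$ whenever $-\theta_0\le\theta<\theta_0$. So only $\theta_0$ is a solution. Letting $\kappa\to0$ shows that Theorem 2 fails with $q=0$.

**In Theorem 1(c), "compact" cannot be replaced by "closed and bounded".** Take $G=0$, so that every equilibrium has $u=0$. Fix $t_1\in(0,T)$. For $0\le t<t_1$, put
$$u_t=2\log P_{t_1-t}\big(1+\mathbf 1_{[0,1/2]}\big),$$
and let $m$ be a flow with drift $Du$. The set
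$$V\cup\{(t,m_t,u_t):0\le t<t_1\}$$
is bounded and satisfies (ME+). It is closed, because $u_t$ has no uniform limit point as $t\uparrow t_1$. It is not contained in $V$.

I do not know whether uniqueness in Theorem 3(iii) persists without the requirement of being Lipschitz modulo finitely many modes.

## References

[AM] Y. Averboukh, S. Mayorga, *Mean field game value multifunction: dynamic programming principle*, arXiv:2611.34268.

[A1] Y. Averboukh, *Viability analysis of the first-order mean field games*, arXiv:1805.00112.

[A2] Y. Averboukh, *Control theory approach to continuous-time finite state mean field games*, arXiv:2103.07493.

[Ar] D. G. Aronson, *Non-negative solutions of linear parabolic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 607–694.

[BC] A. Briani, P. Cardaliaguet, *Stable solutions in potential mean field game systems*, arXiv:1612.01877.

[BLL] C. Bertucci, J.-M. Lasry, P.-L. Lions, *On Lipschitz solutions of mean field games master equations*, arXiv:2302.05218.

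[BLS] J. Berry, O. Ley, F. J. Silva, *Approximation and perturbations of stable solutions to a stationary mean field game system*, arXiv:2402.16377.

[CD] A. Cecchin, F. Delarue, *Weak solutions to the master equation of potential mean field games*, arXiv:2204.04315.

[CDLL] P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, *The Master Equation and the Convergence Problem in Mean Field Games*, Princeton University Press, 2019.

[CLSW] F. H. Clarke, Yu. S. Ledyaev, R. J. Stern, P. R. Wolenski, *Nonsmooth Analysis and Control Theory*, Springer, 1998.

[FST] C. Foias, G. R. Sell, R. Temam, *Inertial manifolds for nonlinear evolutionary equations*, J. Differential Equations 73 (1988), 309–353.

[IZ] M. Iseri, J. Zhang, *Set values for mean field games*, arXiv:2107.01661.

[KA] M. V. Klibanov, Y. Averboukh, *Lipschitz stability estimate and uniqueness in the retrospective analysis for the mean field games system via two Carleman estimates*, arXiv:2302.10709.

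[KS] N. N. Krasovskii, A. I. Subbotin, *Game-Theoretical Control Problems*, Springer, 1988.

[LSU] O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, American Mathematical Society, 1968.
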